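# Completeness for WK[1] by Counting and Lookup

Claude

*Autonomous unpublished manuscript*

**Abstract.** The class WK[1] of Hermelin, Kratsch, Sołtys, Wahlström, and Wu is the standard source of evidence against polynomial Turing kernels. It owes this role to their theorem that CLIQUE($k\log n$), BINARY NDTM HALTING($k$), MIN ONES $d$-SAT($k$), CONNECTED VERTEX COVER($k$), and several other problems are complete for it. Their proof is a long chain of reductions through multicolored problems and purpose-built Turing machines.

We give a short proof whose only outside ingredient is the Cook–Levin theorem. The number of clauses of a $d$-CNF formula falsified by an assignment of weight $k$ is a sum of $O(k^d)$ integers from a precomputed table. Hence weighted satisfiability can be verified by a few table lookups. So can the problems above, and each of them can in turn express such lookups. Tables also give the normal forms for all levels of the WK-hierarchy in a single reduction.

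## 1 Introduction

Parameterized complexity measures the difficulty of an instance by a parameter $k$ as well as by its length. Its model of preprocessing is the *kernel*, a polynomial-time algorithm that shrinks an instance to a size bounded in terms of $k$. Following Bodlaender *et al.* [2] and Fortnow and Santhanam [8], many problems are known to have no kernel of polynomial size unless the polynomial hierarchy collapses. These arguments do not exclude polynomial *Turing kernels*, which may solve an instance by asking many questions of size $k^{O(1)}$.

Hermelin *et al.* [10] addressed this gap with a completeness theory. They introduced a hierarchy

$$\text{MK}[1]\subseteq \text{WK}[1]\subseteq \text{MK}[2]\subseteq \text{WK}[2]\subseteq\cdots$$

and conjectured that WK[1]-hard problems have no polynomial Turing kernels. Their central result is that the following problems are WK[1]-complete:

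- Weighted satisfiability of antimonotone 2-CNF formulas, CLIQUE, and INDEPENDENT SET, all with parameter $k\log n$.
- BINARY NDTM HALTING($k$) and NDTM HALTING($k\log n$).
- SET COVER($n$), HITTING SET($m$), and their exact versions.
- MIN ONES $d$-SAT($k$) for $d\ge3$, and CONNECTED VERTEX COVER($k$).

This result remains the starting point of hardness proofs, such as the recent one for DIRECTED FEEDBACK VERTEX SET by Kundu *et al.* [12].

The only proof we know of is the original one. It reaches CLIQUE in four steps: it eliminates positive literals, introduces colors, reduces the clause width, and removes the colors. It continues through MULTICOLORED CLIQUE and EXACT HITTING SET to the halting problems, and returns to satisfiability by an explicit computation tableau. Further membership proofs are given by programming Turing machines.

We replace this chain by one membership criterion and one intermediate problem. The criterion asks for a polynomial-time computable list of short *facts*, a few of which certify a positive answer. By Cook–Levin, a problem with such a list reduces to satisfying a few constraints given as *tables*, and tables translate directly into the problems above. The class-defining problem meets the criterion by a counting identity, which handles both signs of literals and all clause widths at once. We need no colors and no explicit tableau, and we construct only one Turing machine.

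Several ingredients have a history. Fast verification after preprocessing underlies the class $\text{VC}_1$ of Harnik and Naor [9]. Its connection to WK[1] is noted in [10], and Włodarczyk [14, Theorem 10] proved a characterization of WK[1] in these terms, of which our criterion is a variant. His proof relies on the completeness of SET COVER and BINARY NDTM HALTING. We prove the criterion first and deduce completeness from it. Cesati [3] and Majdoddin [13] used precomputed counts to prove membership in W[1], the latter with inclusion–exclusion. The gadgets we use for hardness adapt known ones and are credited where they appear.

Section 2 fixes notation. Section 3 proves the criterion and the completeness of CLIQUE, and Section 4 treats the other problems listed above. Section 5, which is not needed for these results, proves the normal form theorem of [10] for all levels of the hierarchies. We close with a discussion in Section 6.

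## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. The parameter of a problem is shown in parentheses after its name, and is taken to be given in unary. Problem definitions are collected in Appendix A. We assume $k\ge1$ and $n\ge2$, as the other instances are trivial.

**Definition 1 (PPT).** *A* polynomial parametric transformation *from $L$ to $L'$ is a polynomial-time algorithm that maps each instance of $L$ with parameter $\kappa$ to an equivalent instance of $L'$ with parameter $\kappa^{O(1)}$. If one exists, we write $L\le_{ppt}L'$.*

PPTs compose. A reduction that manages to decide its input outputs a fixed positive or negative instance.

Let $\Gamma_{0,d}$ and $\Delta_{0,d}$ consist of the conjunctions and the disjunctions, respectively, of between one and $d$ literals. Let $\Gamma_{t+1,d}$ consist of the non-empty conjunctions of $\Delta_{t,d}$-formulas, and $\Delta_{t+1,d}$ of the non-empty disjunctions of $\Gamma_{t,d}$-formulas. In particular, $\Gamma_{1,d}$ is $d$-CNF. A superscript $+$ or $-$ allows only positive or only negative literals.

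**Definition 2 ([10]).** *A problem is in* WK[$t$] *if it has a PPT to $\Gamma_{t,d}$-WSAT$(k\log n)$ for some $d$. It is in* MK[$t$] *if it has a PPT to $\Gamma_{t,d}$-SAT$(n)$ for some $d$. Hardness and completeness refer to PPTs.*

We use the Cook–Levin theorem [4] in the following standard form (see [1, Chapters 2 and 6]).

**Cook–Levin Theorem.** *Let $Q\in\text{NP}$. Given $\lambda$, one can compute in time $\lambda^{O(1)}$ a 3-CNF formula $\psi(y,y')$ such that a string $y\in\{0,1\}^\lambda$ is in $Q$ iff $\psi(y,y')$ holds for some $y'$.*

## 3 Tables and Lookup Certificates

An instance of TABLE SAT($p+N$) has $N$ Boolean variables and $p$ *tables*. Table $i$ consists of a non-empty set $X_i$ of variables and a set $R_i$ of *rows*, each of which is an assignment to $X_i$. The question is whether some assignment to all variables restricts to a row of every table.

We regard rows of different tables as different objects, and assume that no table is empty. A *selection* is a set of $p$ rows, one from each table, any two of which agree on their common variables. Thus an instance is positive iff it has a selection. There are at most $p2^N$ rows, so every polynomial-time reduction from TABLE SAT outputs an instance whose size $n$ satisfies $\log n=O(p+N)$.

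**Definition 3 (Lookup Certificates).** *A parameterized problem is* certifiable by lookup *if there are a language $Q\in\text{NP}$ and a polynomial-time algorithm with the following property. Given an instance with parameter $\kappa$, the algorithm outputs a string $h$, an integer $q$, and a set $F$ of strings called* facts, *such that*

- *$|h|$, $q$, and the length of each fact are $\kappa^{O(1)}$, and*
- *the instance is positive iff $(h,W)\in Q$ for some $W\subseteq F$ with $|W|\le q$.*

The number of facts need not be polynomial in $\kappa$.

**Theorem 1.** *The following hold.*

- *A problem is in* WK[1] *iff it is certifiable by lookup.*
- TABLE SAT($p+N$), $\Gamma^-_{1,2}$-WSAT($k\log n$), INDEPENDENT SET($k\log n$), *and* CLIQUE($k\log n$) *are* WK[1]*-complete.*

The theorem follows from three lemmas.

**Lemma 1.** *If $L$ is certifiable by lookup, then $L\le_{ppt}$* TABLE SAT($p+N$).

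*Proof.* Pad each fact $f$ to a string $f10\cdots0$ of a common length $\ell=\kappa^{O(1)}$, and call $0^\ell$ the blank. A set of at most $q$ facts can be written in $q$ slots $w_1,\dots,w_q$ of $\ell$ bits each. Let $h'$ be a self-delimiting encoding of $(h,1^q,1^\ell)$. The strings $y=h'w_1\cdots w_q$ whose non-blank slots form a set $W$ with $(h,W)\in Q$ make up a language in NP. Let $\psi(y,y')$ be its Cook–Levin formula for the length at hand, which has size $\kappa^{O(1)}$. On the variables of $\psi$ we create

- a table on the bits of $h'$, whose only row is $h'$,
- a table on each slot, whose rows are the facts and the blank, and
- a table on the variables of each clause of $\psi$, whose rows are the assignments satisfying that clause.

These tables can be satisfied iff $(h,W)\in Q$ for some set $W$ of at most $q$ facts. There are $\kappa^{O(1)}$ tables and variables. □

**Lemma 2.** *For every $d\ge1$, the problem $\Gamma_{1,d}$-WSAT$(k\log n)$ is certifiable by lookup. So is its variant asking for weight at most $k$.*

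*Proof.* Let $\phi$ be a $d$-CNF formula on $x_1,\dots,x_n$. After deleting tautological clauses and repeated literals and clauses, at most $(2n+1)^d$ clauses remain. Expand the polynomial

$$\sum_{C\in\phi}\ \prod_{x_i\in C}(1-x_i)\prod_{\neg x_i\in C}x_i\;=\;\sum_{T\subseteq[n],\,|T|\le d}c_T\prod_{i\in T}x_i .$$

On a Boolean assignment, the left side counts the falsified clauses. Hence the assignment whose true variables are indexed by $S$ satisfies $\phi$ iff

$$\sum_{T\subseteq S,\,|T|\le d}c_T=0. \tag{1}$$

Each clause contributes $0$ or $\pm1$ to each $c_T$, so the coefficients have $O(\log n)$ bits and can be computed in polynomial time.

The facts are the pairs $(T,c_T)$ for all $T\subseteq[n]$ with $|T|\le d$, including those with $c_T=0$. Put $h=1^k$ and $q=(k+1)^d$. Given $W$, let $S$ be the union of the sets $T$ appearing in it. The language $Q$ accepts if $|S|=k$, if $W$ has a fact for every subset of $S$ of size at most $d$, and if the coefficients in $W$ sum to zero. By (1), some $W\subseteq F$ with $|W|\le q$ is accepted iff $\phi$ has a satisfying assignment of weight $k$. For the variant, test $|S|\le k$ instead. □

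The next construction is the usual conflict graph [6, 11].

**Lemma 3.** TABLE SAT($p+N$) $\le_{ppt}$ INDEPENDENT SET($k\log n$) $\le_{ppt}$ $\Gamma^-_{1,2}$-WSAT($k\log n$).

*Proof.* Let $H$ be the graph on all rows in which two rows are adjacent if they lie in the same table or disagree on a variable. Its independent sets of size $p$ are exactly the selections. Taking $k=p$ gives the first PPT.

For the second, the independent sets of any graph $H$ are the satisfying assignments of

$$\psi_H=\neg z\wedge\bigwedge_{v\in V(H)}(\neg z\vee\neg y_v)\wedge\bigwedge_{uv\in E(H)}(\neg y_u\vee\neg y_v).$$

The dummy variable $z$ is always false, and ensures that every vertex is mentioned. □

*Proof (of Theorem 1).* For every $d$, the lemmas give PPTs from $\Gamma_{1,d}$-WSAT to TABLE SAT to INDEPENDENT SET to $\Gamma^-_{1,2}$-WSAT. The last problem is in WK[1] by definition, so the last three problems are complete. Complementing the graph covers CLIQUE. A problem certifiable by lookup is now in WK[1] by Lemma 1. Conversely, a PPT to $\Gamma_{1,d}$-WSAT followed by the algorithm of Lemma 2 satisfies Definition 3. □

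## 4 Complete Problems for WK[1]

**Theorem 2.** *Each of the following problems is* WK[1]*-complete:*

- SET COVER($n$), EXACT SET COVER($n$), HITTING SET($m$), *and* EXACT HITTING SET($m$).
- MIN ONES $d$-SAT($k$), *for every $d\ge3$*.
- BINARY NDTM HALTING($k$) *and* NDTM HALTING($k\log n$).
- CONNECTED VERTEX COVER($k$).

By Theorem 1, membership only requires us to name the facts. We also use a standard observation. If a problem can be solved in time $2^{O(k)}$ times a polynomial, then we may assume $\log n\le k$, since otherwise this time is polynomial.

### 4.1 Basic Problems

The hitting problems are the covering problems with the incidence matrix transposed, so we treat only the latter. Comparing choices bit by bit is an idea from [5] and [10, Lemma 11]. Here one set system serves both the exact and the ordinary version.

**Lemma 4.** SET COVER($n$) *and* EXACT SET COVER($n$) *are* WK[1]*-complete.*

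*Proof.* For membership, the facts are the given sets, written as $n$-bit vectors, and $h=1^n$. For SET COVER, let $q=\min\{k,n\}$ and accept $W$ if it covers the universe. For EXACT SET COVER, let $q=n$ and accept $W$ if it partitions the universe. This is correct because a minimal cover has at most $n$ sets.

For hardness, take an instance of TABLE SAT. The universe $U$ consists of $[p]$ and all triples $(i,j,x)$ with $i\ne j$ and $x\in X_i\cap X_j$, so $|U|\le p+p^2N$. Each row $\rho\in R_i$ gives a set

$$A_\rho=\{i\}\cup\{(i,j,x)\in U:\rho(x)=1\}\cup\{(j,i,x)\in U:\rho(x)=0\}.$$

Because of the elements of $[p]$, both an exact cover and a cover by at most $p$ sets must use exactly one row $\rho_i$ from each table $i$. Any such choice of rows covers $(i,j,x)$ exactly

$$1+\rho_i(x)-\rho_j(x)$$

times. Since $(j,i,x)$ is also in $U$, all triples are covered iff the rows agree, and then each triple is covered once. Thus selections, exact covers, and covers by at most $p$ rows are the same sets of rows. □

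### 4.2 Satisfiability and Halting Problems

Fix an order on the variables of a TABLE SAT instance, and read rows as bit strings. An *$i$-prefix* is a prefix of a row of table $i$. There are polynomially many of these. An assignment satisfies table $i$ iff, as we read its values on $X_i$ in order, the string read so far is always an $i$-prefix. Both reductions below perform this test. The first adapts the selection trees of [10, Theorem 4].

**Lemma 5.** MIN ONES $d$-SAT($k$) *is* WK[1]*-complete for every $d\ge3$.*

*Proof.* The problem is solvable in time $d^k$ times a polynomial: start with all variables false, and up to $k$ times pick a falsified clause and branch on which of its positive variables to make true. So we may assume $\log n\le k$, and membership follows from Lemma 2.

For hardness, keep the $N$ variables of a TABLE SAT instance and add a variable $v_{i,w}$ for each $i\in[p]$ and each $i$-prefix $w$. For every $i$, create the unit clause $v_{i,\varepsilon}$, where $\varepsilon$ is the empty string. For every $i$-prefix $w$ with $|w|<|X_i|$ and every bit $b$, create the clause

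$$\big(v_{i,w}\wedge(x=b)\big)\to v_{i,wb}.$$

Here $x$ is variable number $|w|+1$ of $X_i$, and the conclusion is *false* if $wb$ is not an $i$-prefix. Each clause has at most three literals.

In a satisfying assignment, induction on $|w|$ shows that every prefix $w$ of the values on $X_i$ is an $i$-prefix with $v_{i,w}$ true. Hence all tables are satisfied. Conversely, given a solution of the tables, making only these $v_{i,w}$ true satisfies the formula with weight at most $k:=N+p(N+1)$. □

**Lemma 6.** NDTM HALTING($k\log n$) *and* BINARY NDTM HALTING($k$) *are* WK[1]*-complete.*

*Proof.* For membership, the facts are the transitions of the machine, each written in $O(\log n)$ bits. Let $q=k$, and let $h$ record $1^k$, the start and halting states, and the blank symbol. Accept $W$ if the machine having only the transitions in $W$ can halt within $k$ steps. This is an NP condition, and it is correct because such a run uses at most $k$ transitions. A binary machine reaches only $2^{O(k)}n$ configurations within $k$ steps, and these can be searched directly. So in the binary case we may assume $\log n\le k$, and the same facts apply.

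For hardness, take a TABLE SAT instance. Our binary machine first writes an arbitrary assignment on $N$ tape cells. Then, for $i=1,\dots,p$, it returns to the first cell and scans the assignment, storing the values it has read on $X_i$. It gets stuck if the stored string ceases to be an $i$-prefix, and it halts after the last scan. A state consists of $i$, the position and direction of the head, and the stored $i$-prefix, so the machine can be built in polynomial time. It can halt iff the tables have a solution, and it then takes at most $k:=(2p+1)N$ steps. As its size $n$ satisfies $\log n=O(p+N)$, this is a PPT to both problems. □

### 4.3 Connected Vertex Cover

The hardness reduction below is that of Dom *et al.* [5], and the deletion of twins is folklore.

**Lemma 7.** CONNECTED VERTEX COVER($k$) *is* WK[1]*-complete.*

*Proof.* We first ensure $\log n=O(k)$. Compute a maximal matching, and reject if it has more than $k$ edges. The unmatched vertices fall into at most $4^k$ classes of twins, that is, of vertices with equal neighborhoods. Delete all but $k+1$ vertices from each larger class. A solution in the old graph can be moved to the kept vertices by permuting twins. A solution in the new graph omits a twin of each deleted vertex, and so contains that vertex's neighborhood. The two instances are therefore equivalent.

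Now take the facts of Lemma 2 for the formula $\bigwedge_{uv\in E(G)}(x_u\vee x_v)$ and weight at most $k$. The coefficient $c_{\{u,v\}}$ is $1$ if $uv$ is an edge and $0$ otherwise. Thus the facts that certify $S$ to be a vertex cover also describe $G[S]$, and we let $Q$ check in addition that this graph is connected. This proves membership.

For hardness, take a SET COVER($n$) instance with universe $U$, where we may assume $k\le n$. Form the incidence graph of elements and sets, and add a vertex $r$ adjacent to all sets. Attach a pendant neighbor to each vertex of $U\cup\{r\}$, and set the budget to $n+1+k$.

A cover by at most $k$ sets, together with $U\cup\{r\}$, is a connected vertex cover. Conversely, a connected vertex cover has at least two vertices, so it contains $U\cup\{r\}$, as otherwise a pendant vertex would be isolated in it. Within the budget it contains at most $k$ sets. These cover $U$, since each element is connected to $r$. □

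This completes the proof of Theorem 2.

## 5 Problems in Higher Levels

We now prove the normal form theorem [10, Theorem 1], whose second and third items are imported there from Flum and Grohe [7].

**Theorem 3.** *The following problems are complete for the stated classes:*

- $\Gamma^-_{1,2}$-WSAT($k\log n$) *for* WK[1].
- $\Gamma^-_{t,1}$-WSAT($k\log n$) *for* WK[$t$], *when $t>1$ is odd*.
- $\Gamma^+_{t,1}$-WSAT($k\log n$) *for* WK[$t$], *when $t$ is even*.
- $\Gamma_{1,d}$-SAT($n$) *for* MK[1], *when $d\ge3$*.
- $\Gamma_{t,1}$-SAT($n$) *for* MK[$t$], *when $t\ge2$*.

Membership is immediate, and the first item is part of Theorem 1. The next lemma gives the second and third items, and reproves the first at no extra cost. It uses the gaps between consecutive true variables, as do [7] and [10, Lemma 2]. With tables, one substitution fixes the signs and the width together. By a *bottom gate* we mean a subformula at level $0$.

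**Lemma 8.** *For all $t,d\ge1$, the problem $\Gamma_{t,d}$-WSAT$(k\log n)$ has a PPT to the problem listed for* WK[$t$] *in Theorem 3.*

*Proof.* Let $\phi$ be a formula on $x_1,\dots,x_n$, and assume $k\le n$. Describe an assignment $\alpha$ of weight $k$ by the sequence

$$0=s_0<s_1<\dots<s_k<s_{k+1}=n+1,$$

where $x_{s_1},\dots,x_{s_k}$ are its true variables. Represent each $s_i$ by a block of $\lceil\log(n+2)\rceil$ bits. For every non-empty $I\subseteq\{0,\dots,k\}$ with $|I|\le d$, create a table on the blocks $s_i,s_{i+1}$ with $i\in I$. Its rows give these blocks strictly increasing values in $\{0,\dots,n+1\}$ in all possible ways, subject to $s_0=0$ and $s_{k+1}=n+1$ where these blocks occur. There are $p\le(k+2)^d$ tables, each with at most $(n+2)^{2d}$ rows. The selections correspond exactly to the assignments of weight $k$.

A row of table $I$ *determines* $x_j$ if $s_i\le j<s_{i+1}$ for some $i\in I$. It makes $x_j$ true if $j=s_i$, and false otherwise. For a bottom gate $g$, let $R^b(g)$ be the set of rows that determine all variables of $g$ and give $g$ the value $b$. The rows of the selection for $\alpha$ determine variables only as $\alpha$ does, and any $d$ or fewer variables are all determined by one of these rows. Hence

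$$\alpha\text{ satisfies }g\iff\text{the selection meets }R^1(g)\iff\text{the selection avoids }R^0(g).\tag{2}$$

Take a variable $y_\rho$ for each row $\rho$, and a dummy variable $z$. We have two formulas whose satisfying assignments of weight $p$ are exactly the selections, with $z$ false. One is the negative 2-CNF formula $\psi_H$ of Lemma 3. The other expresses the set system of Lemma 4:

$$\psi^+=\bigwedge_{i\in[p]}\ \bigvee_{\rho\in R_i}y_\rho\ \wedge\bigwedge_{u\in U\setminus[p]}\Big(z\vee\bigvee_{\rho:\,u\in A_\rho}y_\rho\Big).$$

Here the first $p$ clauses use up the whole weight, which forces $z$ to be false.

If $t$ is even, the gates at level $1$ of $\phi$ are disjunctions. Replace each bottom gate $g$ by $z\vee\bigvee_{\rho\in R^1(g)}y_\rho$, and conjoin $\psi^+$. If $t$ is odd, the gates at level $1$ are conjunctions. Replace $g$ by $\neg z\wedge\bigwedge_{\rho\in R^0(g)}\neg y_\rho$, and conjoin $\psi_H$.

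In both cases the replacements merge into level $1$. The added clauses join the top conjunction, padded with unary gates if needed, so the result has the required form. By (2), it has a satisfying assignment of weight $p$ iff $\phi$ has one of weight $k$. The construction takes polynomial time, and the new parameter is $O(p\log(pn))=(k\log n)^{O(1)}$. □

For the last two items we recall the short argument of [10]. For fixed $d$, there are only $O(n^d)$ distinct bottom gates on $n$ variables. If $t=1$, delete repeated clauses and split the others into 3-clauses in the usual way. If $t\ge2$, replace each distinct bottom gate by a new variable, and conjoin a constant-size CNF formula defining that variable. Both reductions produce $O(n^d)$ variables, so Theorem 3 follows.

## 6 Discussion

The completeness results of Theorems 1 and 2 rest on two observations. Identity (1) lets a few precomputed numbers vouch for all clauses of a formula, including those that the true variables never touch. Tables separate the large but explicit part of a verification from the small computational part, to which the ordinary Cook–Levin theorem applies.

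Hermelin *et al.* also classify further problems, such as multicolored paths, CAPACITATED VERTEX COVER, and several problems at the second level. We have not revisited those applications, and our argument has no bearing on the conjecture that WK[1]-hard problems lack polynomial Turing kernels. It would be interesting to find an equally convenient membership criterion for WK[2].

## A Problem Zoo

In SET COVER, HITTING SET, and CONNECTED VERTEX COVER we ask for size at most $k$. Asking for size exactly $k$ is PPT-equivalent, since solutions can be padded (in the last case, within their connected component).

$\Phi$-SAT, $\Phi$-WSAT, MIN ONES $d$-SAT:
**Input:** An $n$-variable formula, from $\Phi$ in the first two problems and in $d$-CNF in the third. The last two problems also have an integer $k$.
**Task:** Determine whether there is a satisfying assignment of any weight, of weight exactly $k$, or of weight at most $k$, respectively. The weight is the number of true variables.

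CLIQUE, INDEPENDENT SET:
**Input:** An $n$-vertex graph and an integer $k$.
**Task:** Determine whether some $k$ vertices are pairwise adjacent, respectively pairwise non-adjacent.

CONNECTED VERTEX COVER:
**Input:** An $n$-vertex graph and an integer $k$.
**Task:** Determine whether some set of at most $k$ vertices meets every edge and induces a connected subgraph.

NDTM HALTING, BINARY NDTM HALTING:
**Input:** A nondeterministic single-tape Turing machine of size $n$, and an integer $k$. In the binary version the tape alphabet is $\{0,1\}$.
**Task:** Determine whether some run on the empty input reaches the halting state within $k$ steps.

SET COVER, HITTING SET:
**Input:** A family of $m$ subsets of an $n$-element universe, and an integer $k$.
**Task:** Determine whether at most $k$ sets cover every element, respectively whether at most $k$ elements hit every set. The exact versions have no bound $k$, and require each element to be covered, respectively each set to be hit, exactly once.
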